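# Threshold equilibria in nonzero-sum stopping games: a proof by the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martyr and Moriarty proved that a two-player nonzero-sum stopping game for Brownian motion, with concave–convex rewards, has a Nash equilibrium of threshold type. Their proof combines the Arrow–Debreu theorem on generalised games with the theory of optimal stopping for killed processes. We give a short, self-contained proof that uses only compactness, the intermediate value theorem, optional sampling and Jensen's inequality. It also removes one hypothesis of the theorem and makes no use of the Markov property.

## 1. The theorem

Let $X$ be a standard Brownian motion started at $x\in[0,1]$ and absorbed at $0$ and $1$. Write $X_\infty$ for the point of absorption. For $i=1,2$, the rewards $f_i,g_i,h_i$ are continuous functions on $[0,1]$ that vanish at $0$ and $1$.

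Players 1 and 2 choose stopping times $\tau$ and $\sigma$ with values in $[0,\infty]$. With $Y=X_{\tau\wedge\sigma}$, they receive

$$
\begin{aligned}
J_1(\tau,\sigma)&=f_1(Y)\mathbf 1_{\{\tau<\sigma\}}+g_1(Y)\mathbf 1_{\{\sigma<\tau\}}+h_1(Y)\mathbf 1_{\{\tau=\sigma\}},\\
J_2(\tau,\sigma)&=f_2(Y)\mathbf 1_{\{\sigma<\tau\}}+g_2(Y)\mathbf 1_{\{\tau<\sigma\}}+h_2(Y)\mathbf 1_{\{\tau=\sigma\}}.
\end{aligned}
$$

We call $\tau$ a *best reply* to $\sigma$ if it maximises $\mathbb E^xJ_1(\cdot,\sigma)$ over all stopping times, for every starting point $x$. Best replies of player 2 are defined in the same way. A *Nash equilibrium* is a pair of mutual best replies. The *threshold strategies* are

$$
\tau_\ell=\inf\{t\ge0:X_t\le \ell\},\qquad \sigma_r=\inf\{t\ge0:X_t\ge r\},\qquad \inf\emptyset=\infty .
$$

This is the game of Martyr and Moriarty [10]. They kill $X$ when it leaves $(0,1)$ and truncate hitting times at that moment. The payoffs are the same, since in both formulations the players receive $0$ if nobody has stopped earlier.

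Fix $a,b\in(0,1)$, in either order, and assume:

- **(H1)** $f_1$ is concave on $[0,a]$ and convex on $[a,1]$, and $f_1\le h_1\le g_1$ on $[b,1]$.
- **(H2)** $f_2$ is convex on $[0,b]$ and concave on $[b,1]$, and $f_2\le h_2\le g_2$ on $[0,a]$.

No differentiability or strict concavity is assumed. Put

$$
T=\{(\ell,r)\in[0,a]\times[b,1]:\ \ell\le r\}.
$$

**Theorem.** *Under (H1) and (H2) there is $(\ell,r)\in T$ such that $(\tau_\ell,\sigma_r)$ is a Nash equilibrium. Moreover, either $\ell<r$, or $\ell=r\in[b,a]$ and $f_i(\ell)=g_i(\ell)$ for both $i=1,2$.*

The main existence theorem of Martyr and Moriarty [10, Theorem 4.4 and Remark 4.6] is this statement under the additional hypothesis

- **(S)** If $b\le a$, then $f_i<g_i$ on $[b,a]$ for $i=1,2$.

Under (S) the second alternative is impossible, so we obtain $\ell<r$, as they do.

## 2. Previous work and what is new

Attard [2] and De Angelis, Ferrari and Moriarty [6] obtained threshold equilibria for smooth rewards whose concavity regions do not overlap. Both solve smooth-fit equations. Christensen and Schultz [4] and Décamps, Gensbittel and Mariotti [7] proved existence without shape assumptions. Their equilibria are in randomised stopping times, so their results do not give the theorem above.

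The only proof I know that covers nonsmooth rewards and the case $a>b$ is the one in [10]. Its two halves compare with ours as follows.

| Step | Proof in [10] | Proof here |
|---|---|---|
| Finding the thresholds | An auxiliary generalised game, quasi-concavity of its utilities, continuity of its constraint correspondences, and the Arrow–Debreu existence theorem [1], which rests on a set-valued fixed point theorem | The intermediate value theorem and a convergent subsequence |
| Optimality among all stopping times | Measurability and superharmonicity of value functions [3, 9], reduction to stopping a killed subprocess, and the concave-majorant characterisation of the value [5] | Optional sampling and Jensen's inequality |

The simplification comes from writing the equilibrium conditions without denominators. They are then closed conditions on the thresholds and the rewards together, even on the diagonal $\ell=r$, where the utilities of [10] are singular. So it suffices to solve them for a dense set of rewards. After one cubic perturbation, the best replies are continuous functions that satisfy $\ell<r$ automatically. No set-valued map or two-dimensional fixed point is needed.

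The proof is the main contribution. It also removes (S), extends to continuous martingales, and gives a short derivation of the correspondence with generalised games [10, Theorem 4.5]. The stability, uniqueness and non-threshold results in [10, Sections 5–6] have different hypotheses and are not treated here.

Several ingredients are borrowed. The secant-slope criterion is from [10]. Composing best replies is classical, and is the plan followed in [6] for smooth rewards. The use of concave majorants in optimal stopping goes back to [8]. Perturbing payoffs to make best replies unique is a standard device in game theory.

## 3. Proof of the theorem

For $(\ell,r)\in T$ consider the conditions

$$
(r-\ell)f_1(y)\le (r-y)f_1(\ell)+(y-\ell)g_1(r)\qquad\text{for all }y\in[0,r],\tag{C1}
$$

$$
(r-\ell)f_2(y)\le (r-y)g_2(\ell)+(y-\ell)f_2(r)\qquad\text{for all }y\in[\ell,1].\tag{C2}
$$

The reflection $y\mapsto1-y$ exchanges the roles of the players, their hypotheses, and these two conditions. We therefore argue only for player 1. The following three observations hold for any continuous $f_1$ and $g_1$.

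**(a)** If $\ell=r$, then (C1) reads $0\le(r-y)(f_1(r)-g_1(r))$ for $y\in[0,r]$. Since $r\ge b>0$, it is equivalent to $f_1(r)\ge g_1(r)$.

**(b)** If $\ell<r$, then (C1) says that $f_1\le L$ on $[0,r]$, where $L$ is the line through $(\ell,f_1(\ell))$ and $(r,g_1(r))$. Define the slopes

$$
s_r(y)=\frac{g_1(r)-f_1(y)}{r-y},\qquad 0\le y<r .
$$

Then $L(y)=g_1(r)-(r-y)s_r(\ell)$, so $L(y)-f_1(y)=(r-y)(s_r(y)-s_r(\ell))$ for $y<r$. Hence (C1) holds if and only if $\ell$ minimises $s_r$ on $[0,r)$.

**(c)** Condition (C1) is preserved when $(\ell_n,r_n)\to(\ell,r)$ in $T$ and $f_{1,n}\to f_1$ uniformly. To see this, put $y=tr_n$ with $t\in[0,1]$ fixed, and let $n\to\infty$.

### Finding the thresholds

**Lemma 1.** *Some $(\ell,r)\in T$ satisfies both (C1) and (C2).*

*Proof.* We use only continuity, the shapes of $f_1$ and $f_2$, and the inequalities $f_1\le g_1$ on $[b,1]$ and $f_2\le g_2$ on $[0,a]$. In particular, the boundary values play no role.

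Suppose first that these two inequalities are strict, and that the concavity and convexity are strict too. Fix $r\in[b,1]$. The function $s_r$ is continuous on $[0,r)$ and tends to $+\infty$ at $r$, so it attains its minimum. Let $L$ be the line through $(r,g_1(r))$ with slope $\min s_r$. By (b), every minimiser of $s_r$ maximises $f_1-L$ on $[0,r]$. Strict convexity excludes a maximiser in $(a,r)$, and strict concavity allows at most one in $[0,a\wedge r]$. So the minimiser of $s_r$ is unique and lies in $[0,a]$. Call it $\lambda(r)$.

By (a), no point with $\ell=r$ satisfies (C1). By (b), the graph of $\lambda:[b,1]\to[0,a]$ is therefore exactly the set of points of $T$ satisfying (C1). This set is compact by (c), so $\lambda$ is continuous. By symmetry there is a continuous map $\rho:[0,a]\to[b,1]$ such that $(\ell,\rho(\ell))$ lies in $T$ and satisfies (C2) for every $\ell$.

The continuous function $\lambda(\rho(\ell))-\ell$ is nonnegative at $0$ and nonpositive at $a$, so it has a zero $\ell$. The pair $(\ell,\rho(\ell))$ satisfies both conditions.

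In the general case, replace $f_1$ and $f_2$ by

$$
f_{1,n}(y)=f_1(y)+\frac{(y-a)^3-1}{n},\qquad f_{2,n}(y)=f_2(y)+\frac{(b-y)^3-1}{n}.
$$

The added terms are negative on $[0,1]$, and are strictly concave and strictly convex on the required intervals. The strict case therefore gives a solution $(\ell_n,r_n)\in T$ for each $n$. A subsequence converges in $T$, and by (c) its limit satisfies (C1) and (C2). ∎

### Optimality among all stopping times

Since $X$ is a bounded continuous martingale, optional sampling gives $\mathbb E^xY=x$ for every pair of stopping times.

As a first consequence, let $0\le y<x<r\le1$. Under the strategies $(\tau_y,\sigma_r)$ we have $Y=y$ or $Y=r$, and player 1 receives $f_1(y)$ or $g_1(r)$ respectively. In both cases this equals $g_1(r)-(r-Y)s_r(y)$. Thus

$$
\mathbb E^xJ_1(\tau_y,\sigma_r)=g_1(r)-(r-x)s_r(y).\tag{1}
$$

**Lemma 2.** *If $(\ell,r)\in T$ satisfies (C1), then $\tau_\ell$ is a best reply to $\sigma_r$.*

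*Proof.* Note first that if $\ell=r$, then (a) and (H1) give

$$
f_1(r)=h_1(r)=g_1(r).\tag{2}
$$

If $x\ge r$, then $\sigma_r=0$, and by (H1) player 1 can receive at most $g_1(x)$. The strategy $\tau_\ell$ earns this amount, because either $\tau_\ell>0$, or $x=\ell=r$ and (2) applies.

Now let $x<r$. Define $v$ on $[0,r]$ by $v=f_1$ on $[0,\ell]$ and, if $\ell<r$, by $v=L$ on $[\ell,r]$, with $L$ as in (b). We claim that

$$
v\text{ is concave},\qquad v\ge f_1,\qquad v(0)=0,\qquad v(r)=g_1(r).\tag{3}
$$

If $\ell=r$, this follows from $\ell\le a$ and (2). If $\ell<r$, then $f_1\le L$ by (b), and only concavity needs checking. On $[0,\ell]$ the concave function $f_1-L$ attains its maximum $0$ at the right endpoint, so it is nondecreasing there. Its extension by $0$ to $[0,r]$ is therefore concave, and this extension is $v-L$.

Let $\tau$ be any stopping time and let $Y=X_{\tau\wedge\sigma_r}\in[0,r]$. On $\{\tau<\sigma_r\}$ player 1 receives $f_1(Y)\le v(Y)$. On $\{\sigma_r\le\tau\}$ we have $Y\in\{0,r\}$, and player 1 receives at most $g_1(Y)=v(Y)$. By Jensen's inequality,

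$$
\mathbb E^xJ_1(\tau,\sigma_r)\le\mathbb E^xv(Y)\le v(\mathbb E^xY)=v(x).
$$

The strategy $\tau_\ell$ attains this bound. If $x\le\ell$, it stops at once and earns $f_1(x)=v(x)$. If $\ell<x<r$, its expected payoff is $L(x)=v(x)$ by (1). ∎

**Proof of the theorem.** Take $(\ell,r)$ from Lemma 1. By Lemma 2 and its mirror image, $\tau_\ell$ and $\sigma_r$ are best replies to each other. If $\ell=r$, this point lies in $[b,a]$, and (2) and its mirror image give $f_i(\ell)=g_i(\ell)$ for $i=1,2$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### The correspondence with generalised games

The auxiliary game of [10] is played on $T$. For $\ell<r$ its utilities are

$$
U_1(\ell,r)=\frac{f_1(\ell)-g_1(r)\,\ell/r}{r-\ell},\qquad
U_2(\ell,r)=\frac{f_2(r)-g_2(\ell)\,(1-r)/(1-\ell)}{r-\ell},
$$

and both equal $-\infty$ when $\ell=r$. The next statement recovers the equivalence proved in [10, Theorem 4.5].

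**Proposition.** *Let $(\ell,r)\in T$ with $\ell<r$. The following are equivalent.*

1. *$\tau_\ell$ is a best reply to $\sigma_r$.*
2. *$\ell$ maximises $U_1(\cdot,r)$ on $[0,r)$.*
3. *$\ell$ maximises $U_1(\cdot,r)$ on $[0,a]\cap[0,r)$.*

*The mirror statement holds for player 2. Hence $(\tau_\ell,\sigma_r)$ is a Nash equilibrium if and only if $(\ell,r)$ is an equilibrium of the auxiliary game.*

*Proof.* We have $U_1(y,r)=g_1(r)/r-s_r(y)$, so maximising $U_1(\cdot,r)$ is the same as minimising $s_r$.

$1\Rightarrow2$. Given $y\in[0,r)$, choose a starting point $x$ with $\max(y,\ell)<x<r$. Comparing $\tau_\ell$ with $\tau_y$ by formula (1) gives $s_r(\ell)\le s_r(y)$.

$2\Rightarrow3$ is immediate.

$3\Rightarrow1$. By the identity in (b), $f_1\le L$ on $[0,a]\cap[0,r)$. Also $f_1(r)\le g_1(r)=L(r)$. If $a<r$, convexity then gives $f_1\le L$ on $[a,r]$. So (C1) holds, and Lemma 2 applies. ∎

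### Without (S), the thresholds may have to coincide

Take $f_1=g_1=h_1=y(1-y)^2$ and $f_2=g_2=h_2=y^2(1-y)$. Then (H1) and (H2) hold with $a=2/3$ and $b=1/3$, and

$$
s_r(y)=1-2(r+y)+r^2+ry+y^2,\qquad s_r'(y)=2y+r-2 .
$$

Suppose that $(\tau_\ell,\sigma_r)$ is an equilibrium with $\ell<r$. As in the step $1\Rightarrow2$ above, $\ell$ minimises $s_r$ on $[0,r)$. Since $s_r'(y)<0$ for $y<1/2$, we get $\ell\ge1/2$. By symmetry $r\le1/2$, a contradiction. So the second alternative in the theorem cannot be omitted.

### Other processes

The thresholds in Lemma 1 depend only on the rewards. Lemma 2 uses only that $X$ is a continuous martingale in $[0,1]$ with $X_0=x$ and $X_\infty\in\{0,1\}$. For such a process the exit time in (1) may be infinite. In that event $Y\in\{0,1\}\cap[y,r]\subseteq\{y,r\}$ and all rewards vanish at $Y$, so (1) still holds. The same pair of thresholds is therefore an equilibrium for every such martingale, Markov or not.
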